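\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill $\Box$\par\vspace{2.5mm}}

\begin{document}

\begin{center}
{\Large FINITE-ORDER SOLUTIONS AND THE
\vskip 3mm
ULTRA-DISCRETE PAINLEV\'E PROPERTY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Halburd and Southall proposed finite order of growth, in the sense of tropical Nevanlinna theory, as the Painlev\'e property for ultra-discrete equations. We prove that all max-plus meromorphic solutions have finite order whenever the equation is the ultra-discrete limit of a subtraction-free birational system with polynomial degree growth. For the ultra-discrete third and sixth Painlev\'e equations and their degenerations we obtain the sharp bound $T(r,y)=O(r^4)$.

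We also prove a converse for two non-autonomous families with almost periodic coefficients. Singularity confinement holds if and only if all solutions have finite order, whatever constants are added to the coefficients. An example shows that the constants cannot be left out.
\end{abstract}

\section{Introduction}
Ultra-discrete equations are obtained from subtraction-free difference equations by replacing addition with $\max$ and multiplication with addition \cite{ttms}. Applied to the $q$-Painlev\'e equations, this procedure gives the ultra-discrete Painlev\'e equations \cite{rtgo}. It is not obvious which property of their solutions distinguishes them. For difference equations in the complex plane, the existence of finite-order meromorphic solutions serves this purpose \cite{ahh,hk}. For ultra-discrete equations, Joshi and Lafortune introduced a form of singularity confinement \cite{jl}, which Ormerod interpreted geometrically \cite{ormerod}.

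Halburd and Southall \cite{hs} constructed a Nevanlinna theory for piecewise linear functions with integer slopes, and proposed finite order as the ultra-discrete Painlev\'e property. They found infinite-order solutions of several autonomous equations. Their non-autonomous test case was
\begin{equation}\label{J}
y(x+1)+y(x)+y(x-1)=\max\{y(x)+\phi(x),0\},
\end{equation}
for which the confinement condition of \cite{jl} is
\begin{equation}\label{CJ}
\delta(x):=\phi(x+5)-\phi(x+3)-\phi(x+2)+\phi(x)\equiv0 .
\end{equation}
They stated that solutions have finite order when $\phi$ is linear, and reported three numerical observations.
\begin{itemize}
\item[(N1)] The order is finite if $\phi$ is a sum of functions of periods 2 and 3.
\item[(N2)] The order is infinite if $\phi$ has period 4 or 5.
\item[(N3)] The order is finite if $\phi(x)-x$ is bounded.
\end{itemize}

The function theory has since been taken much further. It covers real slopes and a second main theorem \cite{lt,klt}, functions of subexponential growth \cite{cz}, and functions with jumps \cite{ckw}. The second-order equations treated in \cite{lt,ckw} are linear, or are linear and hyperbolic for large $y$. We know of no earlier proof that the solutions of the ultra-discrete Painlev\'e equations have finite order, or that failure of confinement produces solutions of infinite order.

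We prove results in both directions. Besides (\ref{J}), we consider
\begin{equation}\label{P}
y(x+1)+y(x-1)=\max\{y,a\}+\max\{y,b\}-(y-c)^+-(y-d)^+,
\end{equation}
where $t^+=\max\{t,0\}$ and $y,a,b,c,d$ on the right are evaluated at $x$. The confinement conditions are
\begin{equation}\label{CP}
\begin{aligned}
a(x+1)+b(x-1)&=a(x)+b(x)=a(x-1)+b(x+1),\\
c(x+1)+d(x-1)&=c(x)+d(x)=c(x-1)+d(x+1).
\end{aligned}
\end{equation}
Under (\ref{CP}), equation (\ref{P}) is the ultra-discrete form of $q$-P$_{\rm III}$ with its full period two freedom. Separating even and odd steps gives the ultra-discrete form of $q$-P$_{\rm VI}$ \cite{js}.

Section 2 contains preliminary estimates. In section 3 we show that polynomial degree growth implies finite order. We then prove the sharp bound $T(r,y)=O(r^4)$ for a class that includes the three Painlev\'e equations displayed in \cite{hs} and the equations in (N1). In section 4 we show that, for almost periodic coefficients, the finite-order criterion recovers exactly the conditions (\ref{CJ}) and (\ref{CP}). In section 5 we prove (N2) for non-confining $\phi$, apart from countably many values of an additive constant. We also give a counterexample to (N3), and a non-confining $\phi$ of period 7 for which every solution has finite order.

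Several ideas are borrowed. The comparison of algebraic degrees with Lipschitz constants of piecewise linear maps appears in Hasselblatt and Propp \cite{hp}. The bilinear form used in section 3 is that of \cite{jsrg}; see \cite{okubo} for the cluster structure of these equations. Our proof of its Laurent property follows the method of Fomin and Zelevinsky \cite{fz}, and the use of tropical recurrences to bound the growth of Laurent polynomials follows \cite{fh}. Sections 4 and 5 are modelled on the Fermi--Ulam problem of a particle between moving walls, and on its reduction to a standard map (see, e.g., \cite{dd}).

\section{Growth of max-plus meromorphic functions}
We use the notation of \cite{hs}. A {\em max-plus meromorphic function} is a continuous piecewise linear function $f:\mathbb R\to\mathbb R$ with integer slopes and locally finitely many corners. All coefficients and solutions below are of this kind. Let $\omega_f(x)$ be the jump of $f'$ at $x$, and let $n(r,f)$ be the sum of $(-\omega_f(x))^+$ over $|x|<r$. The characteristic is
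$$
T(r,f)=\frac{f^+(r)+f^+(-r)}2+\frac12\int_0^rn(t,f)\,dt ,
$$
and the Jensen formula of \cite{hs} states that $T(r,f)-T(r,-f)=f(0)$. The function $f$ has {\em finite order} if $T(r,f)$ is bounded by a power of $r$ for large $r$. We write
$$
\Omega(f,I)=\sum_{x\in I}|\omega_f(x)|,\qquad \nu(r)=\Omega(f,(-r,r)).
$$

\begin{lemma}\label{growth}
We have
$$
\int_0^r\nu(t)\,dt-2|f(0)|\le 4T(r,f)\le 6\int_0^r\nu(t)\,dt+O(r).
$$
In particular, $\Omega(f,[n,n+1])=O(|n|^k)$ implies $T(r,f)=O(r^{k+2})$. The slopes of $f$ in $(-r,r)$ have modulus at most $4T(r+1,f)+O(1)$.
\end{lemma}

\begin{proof}
Since $\nu(t)=n(t,f)+n(t,-f)$, the integral is at most $2T(r,f)+2T(r,-f)$, and the Jensen formula gives the first inequality. The slopes in $(-t,t)$ have modulus at most $\nu(t)+|f'(0+)|$. Integrating this bound gives the second inequality. The last claim follows from $\nu(r)\le\int_r^{r+1}\nu(t)\,dt$.
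\end{proof}

\begin{lemma}\label{extend}
Let $J$ be a compact interval of length less than one. Every continuous piecewise linear function with integer slopes on $(J-1)\cup J$ extends to a solution of (\ref{J}), and to a solution of (\ref{P}).
\end{lemma}

\begin{proof}
Let $x_1=\min J$ and compute $y(x_1+1)$ from the equation. Fill the two gaps in $[x_1-1,x_1+1]$ continuously, using two segments of integer slope in each. The equation then continues $y$ to $\mathbb R$.
\end{proof}

\begin{lemma}\label{hyp}
Let $(y_n)$ satisfy $y_{n+1}+y_n+y_{n-1}=(y_n+\phi(x_0+n))^+$, with $y_n+\phi(x_0+n)\ne0$, on a half-line of integers. Put $\chi_n=1$ if $y_n+\phi(x_0+n)<0$ and $\chi_n=0$ otherwise. If
\begin{equation}\label{var}
\zeta_{n+1}+\zeta_{n-1}=-\chi_n\zeta_n
\end{equation}
has a solution with $\limsup |n|^{-1}\log|\zeta_n|>0$, then (\ref{J}) has a solution of infinite order.
\end{lemma}

\begin{proof}
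By Lemma \ref{extend} there are three solutions with $y(x_0+n)=y_n$ whose right derivatives at two fixed consecutive points $x_0+n$ are $(0,0)$, $(1,0)$ and $(0,1)$. The differences of their right derivatives at the points $x_0+n$ span the solutions of (\ref{var}). So one of the three has exponentially large slopes along a subsequence, and Lemma \ref{growth} applies.
\end{proof}

The ultra-discretization of a subtraction-free rational function $G$ is $\lim_{\epsilon\to0^+}\epsilon\log G(e^{\xi/\epsilon})$. For a Laurent polynomial $G_1$, let $h_{G_1}(\xi)$ be the maximum of $\langle m,\xi\rangle$ over its exponents $m$. If $G=G_1/G_2$ for Laurent polynomials with coefficients of any sign, then the limit equals
\begin{equation}\label{supp}
h_{G_1}(\xi)-h_{G_2}(\xi).
\end{equation}
This is clear when each maximum is attained only once, and follows in general by continuity.

\section{Equations whose solutions have finite order}
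Consider a system $u_{n+1}=\Phi(u_n,p_n)$ for $u_n\in\mathbb C^N$. Suppose that $\Phi$ is birational in $u$, and that $\Phi$ and its inverse are subtraction-free in $(u,p)$. Suppose also that the $m$ parameters $p_n$ evolve by a monomial map whose exponent matrix $W\in GL_m(\mathbb Z)$ has all its eigenvalues on the unit circle. The ultra-discretization has the form
\begin{equation}\label{sys}
Y(x+1)=F(Y(x),\Pi(x)),\qquad \Pi(x+1)=W\Pi(x).
\end{equation}

\begin{theorem}\label{general}
If the degree of $u_n$ in $u_0$ is bounded by a polynomial in $|n|$, then all components of every solution of (\ref{sys}) have finite order.
\end{theorem}

\begin{proof}
We treat $n>0$; negative $n$ is handled in the same way using the inverse. Write $Y(x+n)=F_n(Y(x),\Pi(x))$. By (\ref{supp}), $F_n$ has a polynomially bounded Lipschitz constant in $Y$, uniformly in $\Pi$. Put $Y_j'=F_j(Y,\Pi')$. Then $F_n(Y,\Pi)-F_n(Y,\Pi')$ equals
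$$
\sum_{j=0}^{n-1}\Big\{F_{n-j-1}\big(F(Y'_j,W^j\Pi),W^{j+1}\Pi\big)-F_{n-j-1}\big(F(Y'_j,W^j\Pi'),W^{j+1}\Pi\big)\Big\}.
$$
Since $\|W^j\|$ grows polynomially, $F_n$ has a polynomially bounded Lipschitz constant $L_n$ in all its variables.

Each component of $F_n$ is continuous and is pieced together from homogeneous linear forms with integer coefficients. These coefficients are bounded by $L_n$, so there are at most $M_n=(2L_n+1)^{N+m}$ forms. Along a line, a corner can occur only where two different restrictions of these forms agree. Hence there are at most $M_n^2$ corners.

Now divide $[0,1]$ into finitely many intervals on which $(Y(x),\Pi(x))$ is affine. Each component $y$ of $Y$ has $O(M_n^2)$ corners in $[n,n+1]$, with polynomially bounded multiplicities. Lemma \ref{growth} shows that $y$ has finite order. The same lemma applies to $\Pi(x+n)=W^n\Pi(x)$.
\end{proof}

Takenawa \cite[Theorem 4.4]{takenawa} proved that the $n$th iterate of every discrete Painlev\'e equation in Sakai's list has degree $O(n^2)$. So Theorem \ref{general} applies to every ultra-discrete Painlev\'e equation obtained from one of these in the manner above.

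The order given by this argument is large. To find the true order for (\ref{P}) we use tau functions. Let $\hat a_n,\hat b_n,\hat c_n,\hat d_n$ be indeterminates for $n=0,1$. Extend them as monomials by $\hat a_{n+1}\hat b_{n-1}=\hat a_n\hat b_n=\hat a_{n-1}\hat b_{n+1}$, and by the same rule for $\hat c,\hat d$. Define $\tau_n=(A_n,B_n,C_n,D_n)$ from indeterminates $\tau_0,\tau_1$ by
\begin{equation}\label{bil}
\begin{aligned}
A_{n+1}B_{n-1}&=A_nB_n+\hat a_nC_nD_n,&\quad C_{n+1}D_{n-1}&=C_nD_n+A_nB_n/\hat c_n,\\
B_{n+1}A_{n-1}&=A_nB_n+\hat b_nC_nD_n,&\quad D_{n+1}C_{n-1}&=C_nD_n+A_nB_n/\hat d_n.
\end{aligned}
\end{equation}

\begin{lemma}\label{laurent}
For $n\ge0$, the entries of $\tau_n$ lie in the ring $\mathcal L$ of Laurent polynomials over $\mathbb Q$ in the sixteen indeterminates.
\end{lemma}

\begin{proof}
This is clear for $n\le3$. The entries of $\tau_2$ are pairwise non-associate primes of $\mathcal L$. We claim that $\tau_4$ lies in $\mathcal L^4$, and that none of these primes divides an entry of $\tau_3$ or $\tau_4$. The system is symmetric under $(A,\hat a)\leftrightarrow(B,\hat b)$ and under $(A,B,\hat a,\hat b)\leftrightarrow(C,D,1/\hat c,1/\hat d)$. So it is enough to work modulo $A_2$.

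Put $Z=C_2D_2$. Modulo $A_2$, each entry of $\tau_3$ is a unit times $Z$, and so is non-zero. From $A_1B_1\equiv-\hat a_1C_1D_1$ and $\hat a_2\hat b_2=\hat a_1\hat b_3$ we get
$$
A_3B_3+zC_3D_3\equiv(z-\hat b_3)\,\frac{Z^2}{C_1D_1}\qquad(z=\hat a_3,\hat b_3,\hat c_3,\hat d_3).
$$
Taking $z=\hat b_3$ shows that $B_4\in\mathcal L$, and by symmetry $\tau_4\in\mathcal L^4$. The other values of $z$ show that $A_2$ does not divide $A_4$, $C_4$ or $D_4$. Expanding $A_3B_3+\hat b_3C_3D_3$ in powers of $A_2B_2$ gives
$$
B_4=\frac{\hat b_3B_0Z^2}{A_1B_1C_1D_1}+\mbox{terms of negative degree in }A_0 .
$$
Neither $A_2$ nor the first term involves $A_0$, so $A_2$ does not divide $B_4$. This proves the claim.

For $n\ge5$, apply the induction hypothesis with the initial data $(\tau_1,\tau_2)$, and again with $(\tau_3,\tau_4)$. Each entry of $\tau_n$ is then a fraction over $\mathcal L$ in two ways, with coprime denominators. Hence it lies in $\mathcal L$.
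\end{proof}

If (\ref{CP}) holds and $s=a+b$, then
$$
\lambda(x):=a(x+2)-a(x)=b(x+2)-b(x)=s(x+1)-s(x)
$$
has period one. Define $\mu$ in the same way from $c$ and $d$. In the Painlev\'e equations the coefficients are linear functions plus functions of period two, so $\lambda$ and $\mu$ are constant.

Suppose that constant multiples of a parameter $M$ are added to $a,b,c,d$. If, on every bounded set of $(x,y)$, the right side of (\ref{P}) is independent of $M$ for large $M$, we call the limiting equation a {\em degeneration} of (\ref{P}).

\begin{theorem}\label{four}
Suppose that (\ref{CP}) holds. Every solution of (\ref{P}), or of a degeneration of (\ref{P}), satisfies $T(r,y)=O(r^5)$. If $\lambda$ and $\mu$ are constant, then
$$
T(r,y)=O(r^4),
$$
and the exponent 4 cannot be lowered.
\end{theorem}

\begin{proof}
First consider (\ref{P}) and (\ref{CP}) as recurrences for real sequences. A solution is determined by the vector $\xi\in\mathbb R^{10}$ of the values of $y_n,a_n,b_n,c_n,d_n$ at $n=0,1$. Write the recurrence as $y_{n+1}+y_{n-1}=U_n-Q_n$, where
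$$
U_n=\max\{y_n,a_n\}+\max\{y_n,b_n\},\qquad Q_n=(y_n-c_n)^++(y_n-d_n)^+ .
$$
In (\ref{bil}) put $B_n=C_n=D_n=1$ for $n=0,1$. Let $\sigma_n(\xi)$ and $\rho_n(\xi)$ be the ultra-discretizations of $A_nB_n$ and $C_nD_n$. Multiplying the equations (\ref{bil}) in pairs gives
\begin{equation}\label{tau}
y_n=\sigma_n-\rho_n,\qquad \rho_{n+1}-2\rho_n+\rho_{n-1}=Q_n,\qquad \rho_0=\rho_1=0 .
\end{equation}
By Lemma \ref{laurent} and (\ref{supp}), $\sigma_n$ and $\rho_n$ are convex and positively homogeneous in $\xi$.

We estimate them at a fixed $\xi$, using the tropical form of the QRT invariant \cite{qrt,nobe}. Let $\alpha_n=\max\{a_n,b_n\}$, $\gamma_n=-\min\{c_n,d_n\}$ and
\begin{multline*}
I_n=\max\{|y_n-y_{n-1}|,\ y_n+y_{n-1}-c_n-d_n,\ a_n+b_n-y_n-y_{n-1},\\
y_{n-1}+\gamma_n,\ \alpha_n-y_{n-1},\ y_n+\gamma_{n-1},\ \alpha_{n-1}-y_n\}.
\end{multline*}
The maximum of the first five entries is $\max\{y_{n-1}-y_n+Q_n,\ U_n-y_{n-1}-y_n\}$. This is unchanged when $y_{n-1}$ is replaced by $y_{n+1}$. After that replacement, each entry of $I_n$ differs from the corresponding entry of $I_{n+1}$ by $0$, $\pm\lambda$ or $\pm\mu$. Hence $|I_{n+1}-I_n|\le\max\{|\lambda|,|\mu|\}$. The first three entries give
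$$
a_n+b_n-2I_n\le2y_n\le2I_n+c_n+d_n .
$$
So $y_n=O(n)$, and $y_n=O(1)$ if $\lambda=\mu=0$. By (\ref{tau}), $\sigma_n(\xi)$ and $\rho_n(\xi)$ are $O(n^3)$ in general, and $O(n^2)$ if $\lambda=\mu=0$.

Let $g$ be convex and positively homogeneous. On any line with direction $\eta$, the slopes of $g$ lie in $[-g(-\eta),g(\eta)]$. Its corners on the line therefore have total multiplicity at most $g(\eta)+g(-\eta)$.

Now let $y$ be a solution, and let $\xi(x)$ consist of the values of $y,a,b,c,d$ at $x$ and $x+1$. Divide $[0,1]$ into finitely many intervals on which $\xi(x)$ is affine. Apply the last remark to $\sigma_n$ and $\rho_n$, with $\eta=\xi'(x)$. This bounds both the slopes of $y$ on $[n,n+1]$ and $\Omega(y,[n,n+1])$ by $O(n^3)$. If the functions $\lambda$ and $\mu$ are constant, then the vectors $\pm\eta$ have $\lambda=\mu=0$, and the bounds are $O(n^2)$. Negative $n$ is covered by the symmetry $x\to-x$. Lemma \ref{growth} gives the stated estimates.

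These bounds depend only on the directions $\eta$, which are unchanged by adding constants to the coefficients. A solution of a degeneration satisfies (\ref{P}) on any given bounded interval once $M$ is large, so it obeys the same bounds.

For sharpness, take $a=b=-1$ and $c=d=1$. For $v>0$ let $\mathcal W_v$ be the triangular wave
$$
\mathcal W_v(t)=(-1)^k\big(t-2k(1+v)\big)\quad\mbox{for }|t-2k(1+v)|\le1+v,\quad k\in\mathbb Z.
$$
Its second difference with step $v$ is $2(-1-\mathcal W_v)^+-2(\mathcal W_v-1)^+$, so $\mathcal W_v(nv)$ solves the recurrence. By Lemma \ref{extend} there is a solution with $y(x+n)=\mathcal W_x(nx)$ for $1/2\le x\le1$. On this interval $k$ takes $n/12+O(1)$ values, and the slopes $(-1)^k(n-2k)$ have modulus at least $n/2-1$. Thus $\Omega(y,(n,n+1))\ge n^2/12-O(n)$. By Lemma \ref{growth}, $\liminf r^{-4}T(r,y)>0$.
\end{proof}

\begin{corollary}\label{corJ}
If (\ref{CJ}) holds, every solution of (\ref{J}) satisfies $T(r,y)=O(r^5)$. If in addition $\phi$ is bounded, or is the sum of a linear function and functions of periods 2 and 3, then $T(r,y)=O(r^4)$.
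\end{corollary}

\begin{proof}
Put $w=y+\phi$ and $h(x)=\phi(x-1)+\phi(x)+\phi(x+1)$. Equation (\ref{J}) becomes
\begin{equation}\label{w}
w(x+1)+w(x-1)=\max\{w(x),0\}-w(x)+h(x).
\end{equation}
This is the degeneration with $(a,b,c,d)=(0,\,M,\,h(x)-M,\,h(x+1)+M)$, and (\ref{CP}) reduces to (\ref{CJ}). Here $\lambda=0$, and $\mu(x)=h(x+2)-h(x)$ is constant in the cases stated. Finally, (\ref{CJ}) gives $\Omega(\phi,[n,n+1])=O(|n|)$, so the bounds for $\Omega$ pass from $w$ to $y$.
\end{proof}

This proves (N1). The first Painlev\'e equation displayed in \cite{hs} is (\ref{J}) with $\phi(x)=x$. The second and third correspond to
$$
(a,b,c,d)=(x,\ x+\alpha+M,\ -x,\ -x-M),\qquad (x+\alpha,\ x-\alpha,\ -x-\beta,\ -x+\beta),
$$
where $\alpha$ and $\beta$ are constants. All solutions of these three equations therefore have order at most four.

\section{Confinement and solutions of infinite order}
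In this section the coefficients are almost periodic in the sense of Bohr. This includes periodic functions of any real period, and their finite sums. We use the following standard facts \cite{cord}. An almost periodic function $g$ is bounded and uniformly continuous. The averages $N^{-1}\sum_{k<N}g(x+jk)$ converge uniformly in $x$ to a continuous function of period $j$. If a sequence $g(x_0+jk)$ has mean zero and is not identically zero, then for some $\gamma>0$ it exceeds $3\gamma$ on a set with bounded gaps, and is less than $-3\gamma$ on another such set.

Suppose that confinement fails. Let $B$ bound the moduli of the coefficients, and let $v_*$ be a sufficiently large absolute multiple of $B$. We will add multiples of a large number $M$ to the coefficients. The sequence $y_n=y(x+n)$ will then perform long {\em flights}, numbered $k=0,1,\dots$, with {\em speeds} $v_k(x)$. Each flight ends in an impact with one of two or three {\em walls}, which are met in cyclic order. The impact has a real {\em phase} $\theta_k(x)$, within $O(1)$ of the time at which it occurs, and we put $\theta_{-1}=0$. Each wall has an arithmetic progression $\Lambda\subset\mathbb Z$ of step $j$, and an almost periodic {\em kick function} $\kappa$ such that $\kappa(x+n)$, $n\in\Lambda$, has mean zero for every $x$.

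\begin{lemma}\label{flights}
There is a point $x_0$ such that, for large $M$ and suitable initial data, the following hold for $x$ near $x_0$ as long as $|v_i-v_*|\le B$ for all $i\le k$.
\begin{itemize}
\item[(a)] $\theta_k$ and $v_{k+1}$ are defined and are continuous in $x$.
\item[(b)] $\theta_k-\theta_{k-1}=LM/v_k+o(M)$, uniformly in $x$ and $k$, where $L>0$ is constant.
\item[(c)] If $\theta_k=n-j/2$ with $n\in\Lambda$, then $v_{k+1}=v_k+\kappa(x+n)$.
\item[(d)] Each wall is either {\em active}, meaning that $\kappa(x_0+n)\ne0$ for some $n\in\Lambda$, or {\em elastic}, meaning that $v_{k+1}=v_k$ at every impact with it. At least one wall is active.
\end{itemize}
The initial data can be chosen so that $v_0$ covers $[v_*-B,v_*+B]$ on any given short interval. The point $x_0$, the neighbourhood and the kick functions do not depend on $M$.
\end{lemma}

\begin{proof}
In each case we define a strictly increasing sequence $V_n$, $n\in\Lambda$, by continuing the flight as if the wall were absent. The phase is the zero of its piecewise linear interpolant. We write $v$ and $v'$ for the speeds before and after an impact.

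\medskip\noindent{\it Equation (\ref{P}).} The equation can be written
$$
y_{n+1}-2y_n+y_{n-1}=(a_n-y_n)^++(b_n-y_n)^+-(y_n-c_n)^+-(y_n-d_n)^+ .
$$
Using the symmetry $(y,a,b,c,d)\to(-y,-c,-d,-a,-b)$, we may assume that (\ref{CP}) fails for $a,b$. For bounded functions, that condition says that $s=a+b$ has period one and $a$ has period two. If $s$ does not have period one, add $(-M,-M,M,2M)$ to $(a,b,c,d)$. Otherwise add $(-M,-2M,M,2M)$. The corners near $\pm2M$ will never be reached.

During a flight, $y_n$ is linear in $n$ and $v=|y_{n+1}-y_n|$. There are two walls, near $\pm M$, with $\Lambda=\mathbb Z$ and $j=1$. Thus (b) holds with $L=2$. We start with $y_{-1}=-M+2B$ and $y_0=y_{-1}+v_0$. Let $\tilde y_n$ denote the linear continuation of a flight.

Consider an impact with the single corner $a_n=a(x+n)-M$. Put $V_n=a_n-\tilde y_n$, and let $n$ be the first index with $V_n>0$. The terms $g_m=(a_m-y_m)^+$ are
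$$
g_n=V_n,\quad g_{n+1}=V_{n+1}-V_n,\quad g_{n+2}=(V_{n+2}-V_{n+1}-V_n)^+,
$$
$$
g_{n+3}=(V_{n+3}-2V_{n+1}-V_n-g_{n+2})^+\le4B .
$$
Their sum is $\max\{V_{n+1},\,V_{n+2}-V_n,\,V_{n+3}-V_{n+1}-V_n\}$, and this equals $v+v'$. Put $\kappa(x)=a(x+2)-a(x)$ and $\kappa_n=\kappa(x+n)$. Since $V_{m+2}-V_m=2v+\kappa_m$, we obtain, with $j=1$,
\begin{equation}\label{kick}
v'=v+\max\{\kappa_{n-j}+V_{n-j},\ \kappa_n,\ \kappa_{n+j}-V_n\},\qquad V_{n-j}\le0<V_n .
\end{equation}
So $v'=v+O(B)$ and $y_{n+4}>a_{n+4}$, and a new flight has begun. The wall $c$ is the mirror image of this one.

Next consider an impact with the two corners $a_n,b_n=-M+O(B)$. Put $V_n=-M-\tilde y_n$. If $a_n=b_n=-M$, the motion is that of the triangular wave in Theorem \ref{four}, and $v'=v$. The impact takes a bounded number of steps, each of which is Lipschitz in all the variables. So in general a new flight begins, with $v'=v+O(B)$. If the phase is $n-1/2$, then $y_{n-1}=-M+v/2$ and $y_n=-M-v/2$. Hence
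$$
y_{n+1}=a_n+b_n-y_{n-1},\qquad y_{n+2}=a_{n+1}+b_{n+1}-y_n,
$$
and $y_{n+2}$ lies above both corners. This gives (c) with $\kappa(x)=s(x+1)-s(x)$. In both cases the kick function of the lower wall is not identically zero.

\medskip\noindent{\it Equation (\ref{J}).} Replace $\phi$ by $\phi-M$. Write $\phi_n=\phi(x+n)$ for the original coefficient, and $f_n=(y_n-M+\phi_n)^+$. Then
$$
y_{n+1}+y_n+y_{n-1}=f_n,\qquad y_{n+3}=y_n+f_{n+2}-f_{n+1}.
$$
There are three walls, whose progressions $\Lambda$ are the residue classes modulo $j=3$. During a flight, $f_m=0$ for $m\notin\Lambda$. For $n\in\Lambda$, the value $y_n=M+E$ is then constant, and
$$
y_{n+1}=y_{n-2}+E+\phi_n,\qquad y_{n+2}=y_{n-1}-E-\phi_n .
$$
The first of these sequences rises from $-2M+O(B)$ to $M+O(B)$, while the second falls. Let $\bar\phi(x)=\lim N^{-1}\sum_{k<N}\phi(x+3k)$, and define the speed to be $v=E+\bar\phi(x+n)$, $n\in\Lambda$. Then (b) holds with $L=9$. We start with $y_{-1}=M-2B$ and $y_0=M+E$.

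For $n\in\Lambda$ put $V_n=\tilde y_{n+1}-M+\phi_{n+1}$, where $\tilde y$ continues the flight. Then $V_n-V_{n-3}=E+\phi_n+\phi_{n+1}-\phi_{n-2}>0$. Let $n$ be the first index with $V_n>0$. The values $y_{n+2},y_{n+5},y_{n+8}$ are $-2M+O(B)$, so the corresponding $f$ vanish. We find in turn $f_{n+1}=V_n$ and
\begin{align*}
y_{n+3}&=M+E-V_n,\\
y_{n+4}&=M+\max\{V_n-\phi_{n+1},\ E+\phi_{n+3}-\phi_{n+1}\},\\
y_{n+6}&=y_{n+3}-(y_{n+4}-M+\phi_{n+4})\le M+3B,\\
y_{n+7}&=\max\{y_{n+4},\ M+E-V_n+\phi_{n+6}-\phi_{n+4}\}=:M+E'.
\end{align*}
Then $y_{n+9}=y_{n+6}-E'-\phi_{n+7}<M-B$. So $f_{n+9}=0$, and a flight along $\Lambda+1$ begins, with $E'$ in place of $E$. Put $\psi=\phi-\bar\phi$ and $\kappa(x)=\psi(x+3)-\psi(x+1)$. The formula for $E'$ is exactly (\ref{kick}) with $j=3$. The function $\kappa$ has mean zero along each class. It is not identically zero, because $\kappa(x+3)-\kappa(x)=\delta(x+1)$.

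\medskip\noindent{\it Completion of the proof.} Consider a wall governed by (\ref{kick}). At the phase $n-j/2$ we have $V_n=-V_{n-j}\ge v/2-O(B)$. The middle entry in (\ref{kick}) is then the largest, which gives (c). If $\kappa(x+n)=0$ throughout $\Lambda$, then (\ref{kick}) gives $v'=v$ at every phase.

For each wall, the set of $x$ at which it is active is open. Choose a wall for which this set is non-empty, taking the lower wall in the case of (\ref{P}). Choose $x_0$ in this set so that as many walls as possible are active. Any other wall is governed by (\ref{kick}), and has $\kappa(x+n)=0$ for all $n\in\Lambda$ and all $x$ near $x_0$. This proves (d).

The speed and the numbers $V_n$ can be computed from $y$ at two consecutive times within the flight, and these times can be chosen locally independent of $x$. So (a) follows by induction on $k$. For the last assertion, give $y_0$ a large integer slope in $x$ and apply Lemma \ref{extend}.
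\end{proof}

\begin{theorem}\label{converse}
Suppose that the coefficients of (\ref{J}), respectively (\ref{P}), are almost periodic. The following are equivalent.
\begin{itemize}
\item[(i)] The confinement condition (\ref{CJ}), respectively (\ref{CP}), holds.
\item[(ii)] Whatever constants are added to the coefficients, every solution satisfies $T(r,y)=O(r^4)$.
\item[(iii)] Whatever constants are added to the coefficients, every solution has finite order.
\end{itemize}
If (i) fails, then for suitable constants there is a solution with
$$
\liminf_{r\to\infty}r^{-1}\log T(r,y)>0 .
$$
For (\ref{J}), this is true of the coefficient $\phi-M$ for every sufficiently large $M$.
\end{theorem}

\begin{proof}
Condition (i) is unaffected by adding constants, and for bounded coefficients it forces $\lambda=\mu=0$. So (i) implies (ii) by Theorem \ref{four} and Corollary \ref{corJ}. Clearly (ii) implies (iii).

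Suppose that (i) fails, and apply Lemma \ref{flights}. There are $\gamma\in(0,B]$, $\ell>0$ and a short interval $J_0$ about $x_0$, all independent of $M$, with the following property. For each active wall, every interval of length $\ell$ contains phases $n^\pm-j/2$, with $n^\pm\in\Lambda$, such that
$$
\pm\kappa(x+n^\pm)\ge2\gamma\qquad\mbox{for all }x\in J_0 .
$$
In the case of (\ref{J}) we also take $J_0$ so short that each function $\bar\phi(x+n)$ varies by at most $\gamma$ on it.

Call a compact interval $J\subset J_0$ {\em $k$-good} if, on $J$, the speeds $v_0,\dots,v_k$ lie in $[v_*-\gamma,v_*+\gamma]$, the speed $v_k$ takes every value in this range, and $\theta_{k-1}$ varies by at most $3\ell$. Choose a solution that has a $0$-good interval. We claim that, if $M$ is large, every $k$-good interval $J$ contains a $(k+i)$-good interval of at most half its length, for some $i\in\{1,2,3\}$.

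Let flight $k+i-1$ be the first one, from flight $k$ onwards, that ends at an active wall. By (d), $v_k=\dots=v_{k+i-1}$ on $J$. By (b), the continuous function $\theta=\theta_{k+i-1}$ satisfies
$$
\theta(x)=t+\frac{iLM}{v_k(x)}+o(M)\qquad(x\in J)
$$
for a constant $t$. For large $M$, therefore, $\theta(J)$ contains the interval $I$ of length $3\ell$ centred at $t+iLM/v_*$. Moreover $v_k=v_*+o(1)$ wherever $\theta\in I$. These estimates are uniform in $k$ and $J$.

Choose phases $t_1<t_2<t_3$ in $I$, of types $+,-,+$ respectively. There are two subintervals of $J$, with disjoint interiors, that $\theta$ maps onto $[t_1,t_2]$ and $[t_2,t_3]$, taking endpoints to endpoints. By (c), on each of them $v_{k+i}$ exceeds $v_*+\gamma$ at one end and is less than $v_*-\gamma$ at the other. So each contains a $(k+i)$-good interval, and the shorter of the two proves the claim.

After $N$ applications of the claim we have a $k$-good interval $J$, with $k\le3N$, of length at most $2^{-N}$. Flight $k$ contains times $n=O(N)$ that are common to all $x\in J$. The speed $v_k$ varies by $2\gamma$ on $J$. From the definition of the speed, $y$ varies by at least $\gamma$ on $J+n$ or on $J+n+1$, for a suitable such $n$. Thus $y$ has a slope of modulus at least $2^N\gamma$ at a point of modulus $O(N)$. This holds for every $N$, and Lemma \ref{growth} completes the proof.
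\end{proof}

\section{Periodic coefficients and two examples}
For most periods, the constant added to $\phi$ need not be large.

\begin{theorem}\label{periodic}
Suppose that $\phi$ has an integer period $p$ not divisible by 7, and that (\ref{CJ}) fails. Then (\ref{J}), with $\phi$ replaced by $\phi+C$, has a solution of infinite order for every real $C$ outside a set consisting of a convergent sequence and its limit.
\end{theorem}

\begin{proof}
Fix $x_0$ with $\delta(x_0)\ne0$. Write $\phi_n=\phi(x_0+n)$ and $\delta_n=\delta(x_0+n)$, and let $\phi_*$ be the mean of $(\phi_n)$. Since 7 is invertible modulo $p$, we can solve
$$
P_{n+7}-P_n=\phi_{n+2}-\phi_n,\qquad G_{n+7}-G_n=\phi_{n+2}+\phi_{n+3}+\phi_{n+6}
$$
with $P_n$ and $G_n-3\phi_*n/7$ of period $p$. Put
$$
\alpha_n=-\phi_n-G_n,\qquad\beta_n=\alpha_n+\delta_n,\qquad\Delta_n=P_{n+3}-P_n ,
$$
so that $\delta_n=\Delta_{n+7}-\Delta_n$. We will show that (\ref{J}) has a solution of infinite order provided that
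\begin{equation}\label{generic}
\phi_*\ne0\qquad\mbox{and}\qquad\beta_0\ne\alpha_n\ \mbox{ for all }n\in7\mathbb Z .
\end{equation}
This is enough. Adding $C$ to $\phi$ adds $3Cn/7$ to $\beta_0-\alpha_n$. For $n=0$ the difference is $\delta_0\ne0$. Each $n\neq0$ excludes one value of $C$, and these values tend to $-\phi_*$ as $|n|\to\infty$.

\medskip\noindent{\it Large orbits.} Suppose that $y_{n-1}=R$ is large and that $y_n=s$, with $|s|\le2R/3$. Direct iteration gives
\begin{align*}
y_{n+1}&=-R+\max\{\phi_n,-s\},& y_{n+2}&=R-(s+\phi_n)^+,\\
y_{n+3}&=R+\phi_{n+2}-\max\{\phi_n,-s\},& y_{n+4}&=-R+\phi_{n+3}+(s+\phi_n)^+,\\
y_{n+5}&=-s-\phi_{n+2}-\phi_{n+3},& y_{n+7}&=s+\phi_{n+2}+\phi_{n+3}+\phi_{n+6},
\end{align*}
$$
y_{n+6}=R+\phi_{n+2}-\phi_n+(\delta_n-s-\phi_n)^+-(-s-\phi_n)^+ .
$$
Hence, as $n$ runs through a class $i$ modulo 7, the quantity $\theta=y_n-G_n$ is constant, and $y_n$ drifts between about $-R/2$ and $R/2$. We call this a {\em passage}. The orbit meets a corner of the equation only if $\theta=\alpha_n$ or $\theta=\beta_n$ for some $n$ in the class.

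From $n$ to $n+7$, the quantity $y_{n-1}-P_n$ increases by
$$
g_n(\theta)=(\beta_n-\theta)^+-(\alpha_n-\theta)^+ .
$$
This is $0$ when $y_n$ is large and positive, and $\delta_n$ when $y_n$ is large and negative. So $E^+=y_{n-1}-P_n$ is constant at the positive end of the passage, and $E^-=y_{n-1}-P_{n+3}$ is constant at the negative end.

Write $y_{n-1}-P_n=E^-+H_n(\theta)$. The functions $H_n$ are determined by $H_{n+7}-H_n=g_n$ and by $H_n(\theta)=\Delta_n$ when $\theta+G_n$ is large and negative. They satisfy
\begin{equation}\label{equiv}
H_{n+p}(\theta)=H_n(\theta+3p\phi_*/7).
\end{equation}
When $\theta+G_n$ is large and positive, $H_n(\theta)$ equals a function $K_i(\theta)=E^+-E^-$ that depends only on the class $i$. By (\ref{equiv}), $K_i$ has period $3p|\phi_*|$. In particular the $H_n$ are uniformly bounded, so $y_{n-1}$ changes by only $O(1)$ during a passage. The function $K=K_0$ is piecewise linear, and by (\ref{generic}) it has a corner at $\beta_0$.

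\medskip\noindent{\it The mean of $K$ is zero.} Let $\bar K$ be this mean, and let $\sum$ run over $n=0,7,\dots,7(p-1)$. Integrate $H_{7p}-H_0=\sum g_n$ over a sufficiently long interval about the origin. Using (\ref{equiv}) and $\sum\delta_n=0$, we get
$$
3p\phi_*(\bar K-\Delta_0)=\tfrac12\sum(\beta_n^2-\alpha_n^2).
$$
The sequences $\tilde\alpha_n=\alpha_n+3\phi_*n/7$ and $\tilde\beta_n=\beta_n+3\phi_*n/7$ have period $p$ and equal means. Summation by parts gives $\sum n\delta_n=7p\Delta_0$, and therefore
$$
3p\phi_*\bar K=\tfrac12\sum(\tilde\beta_n^2-\tilde\alpha_n^2).
$$
Let $z\ne1$ be a $p$th root of unity, and put $q(z)=z^7+z^6+z^3+z^2-1$. The coefficients of $z^n$ in the Fourier expansions of $\tilde\alpha_n$ and $\tilde\beta_n$ are that of $\phi_n$ multiplied by
$$
\frac{-q(z)}{z^7-1}\qquad\mbox{and}\qquad\frac{-z^{12}q(1/z)}{z^7-1}
$$
respectively. These numbers have the same modulus. Parseval's identity gives $\bar K=0$.

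\medskip\noindent{\it The return map.} When $y_n$ is near $R/2$, the pair $(y_{n+3},y_{n+4})$ is near $(R,-R/2)$. It therefore lies at the negative end of a passage along the class $i+4$. Number the passages so that the $k$th one has class $4k$, with data $\theta_k$ and $E^\pm_k$. The formulae for $y_{n+3}$ and $y_{n+4}$ give
$$
E^-_{k+1}=E^+_k,\qquad \theta_{k+1}=\theta_k-E_k^++c_*,
$$
where $c_*=G_n-G_{n+4}-P_n+\phi_n+\phi_{n+3}$. This expression has periods $p$ and 7 in $n$, so it is constant.

Choose an integer $m$ with $mp\equiv4\pmod 7$ such that $S=3mp\phi_*/7$ is large and positive. Put $\vartheta_k=\theta_k+kS$. By (\ref{equiv}), $K_{4k}(\theta_k)=K(\vartheta_k)$, so
\begin{equation}\label{standard}
\vartheta_{k+1}-2\vartheta_k+\vartheta_{k-1}=-K(\vartheta_k),\qquad E^+_k=S+c_*+\vartheta_k-\vartheta_{k+1}.
\end{equation}
The function $K$ is periodic, has mean zero and is not identically zero. So there are $\vartheta_*$, $\eta>0$ and $\sigma>0$ such that $-K(\vartheta)=\sigma(\vartheta-\vartheta_*)$ on $[\vartheta_*,\vartheta_*+2\eta]$. Take $\eta$ so small that the interior of this interval contains no $\alpha_n$ or $\beta_n$ with $n\in7\mathbb Z$.

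Define $\rho\in(0,1)$ by $\rho+\rho^{-1}=2+\sigma$. Then $\vartheta_k=\vartheta_*+\eta\rho^k$, $k\ge0$, solves (\ref{standard}), with $E_k^+$ large and bounded. It gives a half-orbit that avoids all corners, running forwards in time if $\phi_*>0$ and backwards if $\phi_*<0$. Each passage takes a bounded number of steps. The linearization of (\ref{standard}) along this orbit has the solution $\rho^{-k}$. So (\ref{var}) has an exponentially growing solution, and Lemma \ref{hyp} applies.
\end{proof}

A function of period 4 satisfies (\ref{CJ}) only if it has period 2. A function of period 5 satisfies it only if it has period 1. With these exceptions, (N2) therefore holds for all but countably many values of an additive constant.

The next result shows that the constants cannot be omitted from condition (iii) of Theorem \ref{converse}.

\begin{theorem}\label{seven}
There is a function $\phi$ of period 7 that violates (\ref{CJ}), and for which every solution of (\ref{J}) satisfies $T(r,y)=O(r^3)$.
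\end{theorem}

\begin{proof}
Let $(e_n)$ have period 7, with $(e_0,\dots,e_6)=(0,1,-1,0,1,-1,0)$. For $0\le x\le1$ put $t=\min\{x,1-x\}$ and $\phi(x+n)=e_nt$. Then $\delta(x+2)=-t$, so (\ref{CJ}) fails. Equation (\ref{w}) for $w_n=w(x+n)$ reads
$$
w_{n+1}+w_{n-1}=(-w_n)^++h_n,\qquad(h_0,\dots,h_6)=(t,0,0,0,0,0,-t).
$$
Every solution of $z_{n+1}+z_{n-1}=(-z_n)^+$ has period 7. Indeed, for $A,B\ge0$ the cycle $(A+B,\,A,\,-A-B,\,B,\,A+B,\,-B,\,-A)$ is a solution, and the consecutive pairs in these cycles cover the plane.

Take $z_{-1}=w_{-1}-t$ and $z_0=w_0$. Then $z_n=w_n$ for $0\le n\le6$, and $w_7=z_7-t$. Hence
$$
(w_{7k-1},w_{7k})=(w_{-1}-kt,\ w_0-kt)\qquad(k\in\mathbb Z).
$$
The intermediate values are fixed piecewise linear functions of this pair and of $t$. So $y$ has a bounded number of corners in $[n,n+1]$, each of multiplicity $O(|n|)$. Lemma \ref{growth} gives the result.
\end{proof}

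Finally, (N3) is false in general, even for periodic perturbations.

\begin{theorem}\label{sixteen}
There is a function $\psi$ of period 16 such that (\ref{J}), with $\phi(x)=x+\psi(x)$, has a solution of infinite order.
\end{theorem}

\begin{proof}
Let $\chi_n=1$ for $n\equiv0,1,4,5,8,12\pmod{16}$, and $\chi_n=0$ otherwise. For $k\ge0$ and $n\ge0$ define
$$
y_{4k-1}=8k+1-\chi_{4k},\quad y_{4k}=y_{4k+1}=-4k,\quad y_{4k+2}=8k+1-\chi_{4k+1},
$$
$$
\phi_n=y_{n-1}+y_{n+1}-\chi_n .
$$
The sum $y_{n-1}+y_n+y_{n+1}$ is zero when $\chi_n=1$, and positive when $\chi_n=0$. In the first case $y_n+\phi_n=-1$, and in the second $y_n+\phi_n$ equals this sum. So $(y_n)$ is an orbit of the kind required in Lemma \ref{hyp}, with the given sequence $\chi_n$.

The integers $\phi_n-n$ have period 16. Let $\psi$ be their periodic piecewise linear interpolant. Over one period, (\ref{var}) gives
$$
\begin{pmatrix}\zeta_{15}\\ \zeta_{16}\end{pmatrix}
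=\begin{pmatrix}1&1\\0&1\end{pmatrix}^{2}\begin{pmatrix}1&1\\-1&0\end{pmatrix}^{2}\begin{pmatrix}\zeta_{-1}\\ \zeta_0\end{pmatrix}
=\begin{pmatrix}-2&-1\\-1&-1\end{pmatrix}\begin{pmatrix}\zeta_{-1}\\ \zeta_0\end{pmatrix}.
$$
This matrix has the eigenvalue $-(3+\sqrt5)/2$, so Lemma \ref{hyp} applies.
\end{proof}

\section{Conclusion}
Polynomial degree growth of a subtraction-free birational system forces all solutions of its ultra-discretization to have finite order. In particular, the ultra-discrete Painlev\'e equations obtained in this way have the property proposed in \cite{hs}. For the families (\ref{J}) and (\ref{P}) with almost periodic coefficients there is a dichotomy. Either confinement holds and all solutions have order at most four, or adding suitable constants to the coefficients produces a solution whose characteristic grows at least exponentially. Theorem \ref{seven} shows that a single equation can pass the test without being confining. The criterion should therefore be applied to an equation together with its constant translates.

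We have not determined whether order five occurs in Theorem \ref{four} when $\lambda$ or $\mu$ is non-constant. Nor have we decided what happens at the exceptional constants in Theorem \ref{periodic}, or obtained a converse for right-hand sides more general than those of (\ref{J}) and (\ref{P}).

\end{document}
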